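\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convex hulls of spheres and of parallel polytopes:\\
a short proof of the tight bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an odd $d\ge3$ and an integer $m\ge2$. Karavelas and Tzanaki showed that
the convex hull of a set of spheres in $\EE^d$ with $m$ distinct radii, the
$i$-th of which occurs $n_i$ times, has worst-case complexity
$\Theta(\sum_{i\ne j}n_in_j^{\lfloor d/2\rfloor})$. They proved the same bound
for $m$ polytopes, with $n_1,\dots,n_m$ vertices, on parallel hyperplanes of
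$\EE^{d+1}$. We give a simpler proof of both results.

The upper bound comes from applying the Upper Bound Theorem, in dimension $d$,
to the largest polytope and to the vertex figures at the vertices of the
others. The lower bound comes from one explicit configuration and the
intermediate value theorem. It holds for all prescribed radii and
multiplicities. General position is not assumed.

\medskip\noindent
\textit{Key words:} convex hull, spheres, convex polytopes, parallel
hyperplanes, vertex figure, combinatorial complexity
\end{abstract}

\section{Introduction and results}

Consider a set $\Sigma$ of $n$ spheres in $\EE^d$, with $d$ fixed, and write
$CH(\Sigma)$ for its convex hull. The boundary of $CH(\Sigma)$ splits into
\emph{faces}, the maximal connected pieces along which the supporting
hyperplanes touch one and the same set of spheres. The \emph{complexity} of
$CH(\Sigma)$, like that of a polytope, is its number of faces. For $n$ points,
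or $n$ spheres of equal radius, the worst-case complexity is
$\Theta(n^{\lfloor d/2\rfloor})$ by McMullen's Upper Bound Theorem \cite{M}.

For arbitrary radii, Aurenhammer's work on power diagrams \cite{A} gives the
bound $O(n^{\lceil d/2\rceil})$. Boissonnat et al.\ \cite{BCDDY} showed that it
is attained for $d=3$, and Boissonnat and Karavelas \cite{BK} did so in all
dimensions. The two exponents differ when $d$ is odd, and it was asked in
\cite{BK} what happens if only a fixed number $m$ of radii occur.

Karavelas and Tzanaki \cite{KT} answered this question. Let $d=2k+1\ge3$ and
$m\ge2$, and put
\[
  \Phi=\sum_{1\le i\ne j\le m}n_in_j^{k}.
\]
Their main theorem says that the worst-case complexity is $\Theta(\Phi)$ in each
of two settings:
\begin{itemize}
\item[(a)] the convex hull of $m$ $d$-polytopes on distinct parallel
  hyperplanes of $\EE^{d+1}$, where the $i$-th polytope has $n_i$ vertices;
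\item[(b)] the convex hull of spheres in $\EE^d$ with distinct radii
  $\rho_1,\dots,\rho_m$, where $n_i\ge1$ spheres have radius $\rho_i$.
\end{itemize}
Their upper bound perturbs the vertices within their hyperplanes and bounds the
low-dimensional faces by induction on $m$. It then adds two vertices to obtain a
simplicial polytope and uses the Dehn--Sommerville equations for the other
faces. Their lower bound places a column of spheres in a prism over a cyclic
polytope, perturbs the centers, slides supporting hyperplanes along the spheres,
and perturbs the radii when $m\ge3$. For $m=2$, exact bounds for (a) were later
derived by $h$-vector methods \cite{KT2} and by relative Stanley--Reisner theory
\cite{AS}. The journal version of \cite{KT}, written with Seidel \cite{KST},
extends (a) to disjoint $d$-polytopes that need not be parallel. We know
\cite{KST} only through its statements, so our comparison of proofs is with
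\cite{KT}.

In this paper we prove (a) and (b) from textbook facts about polytopes. Number
the polytopes, or the radii, so that $n_1\ge n_2\ge\dots\ge n_m$. Nothing is
assumed about the order of the hyperplanes or of the radii. With
$n=\sum_i n_i$ we have
\begin{equation}\label{eq:order}
  n_2n_1^k\le\Phi\le m^2n_2n_1^k,\qquad n\le mn_1,\qquad n-n_1<mn_2 .
\end{equation}
So the bound to be proved is $\Theta(n_2n_1^k)$, and this form suggests the
argument. Only $O(n_2)$ vertices lie off the hyperplane of the largest polytope.
The vertex figure at each of them has dimension at most $2k+1$, and hence
$O(n_1^k)$ faces. This is essentially the whole upper bound for (a). For (b) we
also count connected components, since one face of a polytope can account for
several faces of $CH(\Sigma)$.

For the lower bound, we center the smaller spheres on circles in orthogonal
planes and the larger ones on a very short moment curve. An explicit path of
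directions selects prescribed spheres from each family. Somewhere on the path
the two families have a common supporting hyperplane.

Several ingredients are borrowed. The lifting of spheres to points is due to
Boissonnat et al.\ \cite{BCDDY}. Counting faces through vertex figures is a
standard device, and so is placing polygons in orthogonal planes. Exposing
points of the moment curve by a squared polynomial is the classical proof that
cyclic polytopes are neighborly; see \cite{Ga,Z}. The plan of combining two
families of spheres so that their face counts multiply underlies the
constructions in \cite{BCDDY,BK,KT}. Finally, as in \cite{KT}, we deduce the
lower bound for polytopes from the one for spheres.

Section~\ref{sec:poly} proves the upper bound for polytopes.
Section~\ref{sec:spheres} proves the upper bound for spheres, and then the lower
bounds for two radii, for $m$ radii, and for polytopes. Section~\ref{sec:concl}
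lists some consequences and open problems.

\section{Convex hulls of polytopes on parallel hyperplanes}\label{sec:poly}

We follow the terminology of \cite{Gr,Z}. The faces of a polytope include the
empty set and the polytope itself. If $v$ is a vertex of a polytope $\cP$, the
\emph{vertex figure} $\cP/v$ is the section of $\cP$ by a hyperplane that
strictly separates $v$ from the other vertices. It has dimension $\dim\cP-1$,
and it has one vertex for each edge at $v$. Its faces correspond bijectively,
preserving inclusion, to the faces of $\cP$ that contain $v$
\cite[Section~2.1]{Z}.

We use the Upper Bound Theorem only in its asymptotic form, of which Seidel
\cite{S} gave a very short proof. Throughout, $d=2k+1\ge3$.

\begin{theorem}[\cite{M,S}]\label{thm:ubt}
A polytope of dimension at most $d$ with at most $n$ vertices has $O(n^k)$
faces, where the constant depends only on $d$.
\end{theorem}

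In $\EE^{d+1}$ the general bound is $O(n^{k+1})$. The next lemma improves it
when most of the points lie on a hyperplane.

\begin{lemma}\label{lem:faces}
Let $P$ be a set of $n$ points in $\EE^{d+1}$, all but $s$ of which lie on a
hyperplane $\Pi$. Then $\cP=CH(P)$ has $O((s+1)n^k)$ faces.
\end{lemma}

\begin{proof}
A face of $\cP$ contained in $\Pi$ is a face of $CH(P\cap\Pi)$. Any other face
contains a vertex $v\notin\Pi$, and so corresponds to a face of $\cP/v$. Thus it
suffices to count the faces of at most $s+1$ polytopes, each of dimension at
most $d$ and with at most $n$ vertices. Apply Theorem~\ref{thm:ubt} to each.
\end{proof}

In setting (a), let $\Pi$ be the hyperplane of the largest polytope. Then
$s=n-n_1$, and by \eqref{eq:order} the lemma gives $O(\Phi)$ faces. With the
matching lower bound of Corollary~\ref{cor:poly} below, we obtain:

\begin{theorem}\label{thm:poly}
Fix an odd $d\ge3$ and $m\ge2$. The convex hull of $m$ $d$-polytopes with
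$n_1,\dots,n_m$ vertices, on distinct parallel hyperplanes of $\EE^{d+1}$, has
worst-case complexity $\Theta(\sum_{i\ne j}n_in_j^{\lfloor d/2\rfloor})$.
\end{theorem}

\section{Convex hulls of spheres with a fixed number of radii}
\label{sec:spheres}

Let $\sigma$ be a sphere in $\EE^d$ with center $c$ and radius $\rho>0$. Its
\emph{lift} is the point $(c,\rho)\in\EE^{d+1}$. Its \emph{reach} in the
direction of a unit vector $u$ is
\[
  \ip{c}{u}+\rho=\ip{(c,\rho)}{(u,1)}.
\]
The supporting hyperplane of $CH(\Sigma)$ with outer normal $u$ touches exactly
the spheres of greatest reach. We call them the \emph{contact set} of $u$, and
we write $U_S$ for the set of unit vectors whose contact set is $S$.

The outer unit normal is a continuous function on the boundary of $CH(\Sigma)$,
and its fibers are convex. Hence \emph{the faces of $CH(\Sigma)$ correspond to
the connected components of the sets $U_S$}. In the terminology of \cite{KT},
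such a face has circularity $d-|S|$. We also count the faces with $|S|>d$, which
occur in degenerate position.

Each contact set determines a face of the convex hull of the lifts. The argument
in \cite{KT} treats this as an injection on the faces of $CH(\Sigma)$. However,
$U_S$ may be disconnected: think of a large disc from which many small discs
protrude. We will therefore charge the components to \emph{nested pairs}, that
is, to pairs of faces $G\subseteq F$ of a polytope.

Theorem~\ref{thm:ubt} is known to hold for nested pairs as well; see \cite{BE}
for a much sharper result. Here is the reason. Pulling the vertices of a
polytope $\cQ$ one at a time gives a simplicial polytope with the same dimension
and number of vertices, whose boundary complex is isomorphic to a triangulation
of the boundary complex of $\cQ$ \cite[Section~5.2]{Gr}. For proper faces
$G\subseteq F$ of $\cQ$, take a simplex of this triangulation that is
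full-dimensional in $G$, and extend it to one that is full-dimensional in $F$.
The two simplices determine $G$ and $F$. There are $O(n^k)$ choices for the
larger one, and then at most $2^d$ for the smaller. The pairs with $G=\emptyset$
or $F=\cQ$ add only $O(n^k)$.

\begin{lemma}\label{lem:pairs}
The polytope $\cP$ of Lemma~\ref{lem:faces} has $O((s+1)n^k)$ nested pairs.
\end{lemma}

\begin{proof}
As before, a pair $G\subseteq F$ with $F\subseteq\Pi$ is a nested pair of
$CH(P\cap\Pi)$, and a pair with $G\not\subseteq\Pi$ is a nested pair of $\cP/v$
for some vertex $v\notin\Pi$. So there are $O((s+1)n^k)$ pairs of these two
kinds.

Suppose that $G\subseteq\Pi$ and $F\not\subseteq\Pi$. The faces of $F$ that have
$G$ as a facet affinely span $F$, so one of them, $G'$, is not contained in
$\Pi$. Then $G'\cap\Pi$ contains $G$ and has dimension less than $\dim G'$, so
it equals $G$. Hence $(G,F)$ is determined by $(G',F)$, which is a pair of the
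second kind.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $G$ be a non-empty proper face of a $(d+1)$-polytope $\cP$ in $\EE^{d+1}$.
Let $U$ be the set of unit vectors $u\in\EE^d$ such that $\ip{\cdot}{(u,1)}$ is
maximized over $\cP$ exactly on $G$. Then $U$ has at most as many connected
components as there are facets containing $G$.
\end{lemma}

\begin{proof}
The vectors maximized exactly on $G$ form a convex cone $N$ with $0\notin N$.
It consists of the combinations, with all coefficients positive, of the outer
normals $\nu_F$ of the facets $F\supseteq G$. For $(y,t)\in\EE^d\times\EE^1$ and
a unit vector $u$, put
\[
  \psi(y,t)=|y|-t,\qquad \phi_u(y,t)=\ip{u}{y}-t .
\]
Then $\psi$ is convex, $\phi_u$ is linear, and $\phi_u\le\psi$.

If $\psi\ge0$ on $N$, then $U$ has at most one point, because $\psi<0$ at the
midpoint of $(u,1)$ and $(u',1)$ for distinct unit vectors $u,u'$. Otherwise,
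fix $o\in N$ with $\psi(o)<0$, and let $N^+=\{x\in N:\psi(x)\ge0\}$. For
$x\in N^+$, the segment from $o$ to $x$ contains exactly one zero of $\psi$.
This zero depends continuously on $x$, and it is a positive multiple of $(u,1)$
for some $u\in U$. We get a continuous map $\tau:N^+\to U$ with $\tau(u,1)=u$
for all $u\in U$.

Let $u\in U$. The numbers $\phi_u(\nu_F)$ are not all zero, since $\phi_u(o)<0$.
A positive combination of them equals $\phi_u(u,1)=0$, so one of them is
positive. Charge $u$ to a facet $F\supseteq G$ with $\phi_u(\nu_F)>0$.

Suppose that $u$ and $u'$ are charged to the same facet $F$. For large $M$, the
point $x=(u',1)+M\nu_F$ of $N$ satisfies $\phi_u(x)\ge0$ and
$\phi_{u'}(x)\ge0$. The segments from $(u,1)$ and from $(u',1)$ to $x$ therefore
lie in $N^+$, and $\tau$ maps them to a path from $u$ to $u'$ in $U$.
\end{proof}

\begin{theorem}\label{thm:upper}
If all but $s$ of the $n$ spheres in $\Sigma$ have the same radius, then
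$CH(\Sigma)$ has $O((s+1)n^k)$ faces. In particular, in setting (b) its
complexity is $O(\Phi)$.
\end{theorem}

\begin{proof}
Let $P$ consist of the lifts, together with $d+2$ affinely independent points
within distance $1/2$ of $(c,\rho-1)$, where $(c,\rho)$ is any one lift. The
extra points make $\cP=CH(P)$ full-dimensional, and they never maximize
$\ip{\cdot}{(u,1)}$ for a unit vector $u$. So the non-empty sets $U_S$ are sets
$U$ as in Lemma~\ref{lem:comp}, for distinct faces $G$ of $\cP$. Hence
$CH(\Sigma)$ has at most as many faces as $\cP$ has nested pairs. All but at
most $s+d+2$ points of $P$ lie on one hyperplane, so Lemma~\ref{lem:pairs} gives
the bound. For (b), take $s=n-n_1$ and use \eqref{eq:order}.
\end{proof}

\subsection{Lower bound construction for two radii}

Distinct contact sets give distinct faces, so it is enough to exhibit many
contact sets. Fix radii $0<\rho<\rho'$ and put $\Delta=\rho'-\rho$. Fix integers
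$p,q\ge1$ with $p+q=k+1$, and integers $a\ge1$ and $b\ge q$. Write
\[
  \EE^d=(\EE^2)^p\times\EE^{2q-1},\qquad
  \xi(\alpha)=(\cos\alpha,\sin\alpha),\qquad \theta_0=\frac1{3a},
\]
and choose $R$ so that
\begin{equation}\label{eq:R}
  R\cos\theta_0<\Delta\sqrt p<R .
\end{equation}

There are $pa$ \emph{small} spheres, of radius $\rho$. For $1\le i\le p$ and
$1\le j\le a$, the center $c_{ij}$ equals $R\,\xi(j/a)$ in the $i$-th planar
factor and is zero elsewhere. There are $b$ \emph{large} spheres, of radius
$\rho'$. Their centers are $\gamma(\varepsilon),\gamma(2\varepsilon),\dots,
\gamma(b\varepsilon)$, where $\varepsilon>0$ is small and
\[
  \gamma(t)=(-t^{2q},0,\dots,0;\ t,t^2,\dots,t^{2q-1}).
\]

Choose any indices $j_1,\dots,j_p\in\{1,\dots,a\}$ and any $q$-element set
$L\subseteq\{1,\dots,b\}$. We show that the spheres centered at the points
$c_{ij_i}$, $1\le i\le p$, and $\gamma(l\varepsilon)$, $l\in L$, form a contact
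set. Define $w_0,\dots,w_{2q-1}$ by
\[
  f(t)=\prod_{l\in L}(t-l\varepsilon)^2
      =t^{2q}-w_{2q-1}t^{2q-1}-\dots-w_1t+w_0 .
\]
For $0\le\theta\le\theta_0$, put $\eta=\cos(j_1/a+\theta)$ and
\[
  v(\theta)=\bigl(\xi(j_1/a+\theta),\dots,\xi(j_p/a+\theta);\
            \eta w_1,\dots,\eta w_{2q-1}\bigr).
\]
The first coordinate of $v(\theta)$ is $\eta$, which is positive because
$0<j_1/a+\theta\le4/3<\pi/2$. We have
\[
  \ip{c_{ij}}{v(\theta)}=R\cos\Bigl(\theta+\frac{j_i-j}{a}\Bigr),\qquad
  \ip{\gamma(t)}{v(\theta)}=\eta\,(w_0-f(t)).
\]
For $j\ne j_i$, the angle in the first formula has absolute value between
$2\theta_0$ and $4/3$. So the maximum over the small centers is $R\cos\theta$,
attained exactly at the $p$ chosen ones. Since $f\ge0$, the maximum over the
large centers is $\eta w_0$, attained exactly at the $q$ chosen ones.

In the direction $v(\theta)/|v(\theta)|$, the greatest reach of a small sphere
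minus the greatest reach of a large sphere is therefore
\[
  g(\theta)=\frac{R\cos\theta-\eta w_0}{|v(\theta)|}-\Delta .
\]
As $\varepsilon\to0$, all of $w_0,\dots,w_{2q-1}$ tend to zero, so $g(\theta)$
tends to $R\cos\theta/\sqrt p-\Delta$. By \eqref{eq:R}, for small $\varepsilon$
we have $g(0)>0>g(\theta_0)$, and so $g$ has a zero. The contact set of the
corresponding direction consists exactly of the $p+q$ chosen spheres. There are
finitely many choices of $j_1,\dots,j_p$ and $L$, so one $\varepsilon$ serves
for all of them. We have proved:

\begin{theorem}\label{thm:two}
For small $\varepsilon$, the $pa$ small and $b$ large spheres above have at
least $a^p\binom bq$ distinct contact sets of size $k+1$. Each of these is the
contact set of a unit vector with positive first coordinate.
\end{theorem}

\subsection{Lower bound construction for $m$ radii}

We apply the construction to the two most frequent radii, and place all other
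spheres where they do not interfere.

\begin{theorem}\label{thm:lower}
Fix an odd $d\ge3$ and $m\ge2$. For all distinct positive radii
$\rho_1,\dots,\rho_m$ and all $n_1,\dots,n_m\ge1$, there is a set of spheres in
$\EE^d$, exactly $n_i$ of which have radius $\rho_i$, whose convex hull has
complexity $\Omega(\sum_{i\ne j}n_in_j^{\lfloor d/2\rfloor})$.
\end{theorem}

\begin{proof}
If $n_1<k$, then $\Phi=O(1)$ and there is nothing to prove. Otherwise, apply
Theorem~\ref{thm:two} with $\{\rho,\rho'\}=\{\rho_1,\rho_2\}$ and
\[
  (p,q,a,b)=
  \begin{cases}
    (k,\,1,\,\lfloor n_1/k\rfloor,\,n_2)&\text{if }\rho_1<\rho_2,\\
    (1,\,k,\,n_2,\,n_1)&\text{if }\rho_1>\rho_2.
  \end{cases}
\]
This uses at most $n_1$ spheres of radius $\rho_1$ and $n_2$ of radius $\rho_2$.
It gives $\Omega(n_2n_1^k)=\Omega(\Phi)$ directions $u$ with distinct contact
sets, all with $u_1>0$. Center the missing spheres at distinct points of the cap
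\[
  C=\{-Me_1+\zeta:\ |\zeta|=1,\ \zeta_1<-1/2\},
\]
where $e_1$ is the first coordinate vector. Their reach in direction $u$ is at
most $-Mu_1+1+\max_i\rho_i$. For large $M$, they therefore change none of these
finitely many contact sets.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove (b). Lifting the
same configuration completes the proof of (a).

\begin{corollary}\label{cor:poly}
Fix an odd $d\ge3$ and $m\ge2$. On any $m$ distinct parallel hyperplanes of
$\EE^{d+1}$, and for any $n_1,\dots,n_m\ge d+1$, there are $d$-polytopes with
exactly $n_1,\dots,n_m$ vertices whose convex hull has $\Omega(\Phi)$ faces.
\end{corollary}

\begin{proof}
We may assume that the hyperplanes are $\{x_{d+1}=\rho_i\}$ with $\rho_i>0$, and
that $n_1-d\ge k$, since otherwise $\Phi=O(1)$. Choose $(p,q,a,b)$ as above,
with $n_i-d\ge n_i/(d+1)$ in place of $n_i$. Then add spheres centered on $C$
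until there are $n_i$ of each radius $\rho_i$. Let $\cP_i$ be the convex hull of
the lifts of the spheres of radius $\rho_i$. The $\Omega(\Phi)$ contact sets
give distinct faces of $CH(\cP_1\cup\dots\cup\cP_m)$.

It remains to check the dimension and the vertices of $\cP_i$. At least $d$ of
its $n_i\ge d+1$ points come from $C$, and $C$ lies in no hyperplane of $\EE^d$.
So these points can be chosen to make $\cP_i$ $d$-dimensional. For large $M$, a
center $-Me_1+\zeta$ is the unique maximizer of $\ip{\cdot}{\zeta}$ among all
centers, so it gives a vertex. Any other center belongs to one of the contact
sets of Theorem~\ref{thm:two}. The members of that set with radius $\rho_i$
span a face of $\cP_i$. Their centers are affinely independent, being either
$p$ orthogonal non-zero vectors or $q$ points of a moment curve. So they too
give vertices.
\end{proof}

\section{Summary and open problems}\label{sec:concl}

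We have reproved the bound $\Theta(\sum_{i\ne j}n_in_j^{\lfloor d/2\rfloor})$ of
\cite{KT}, for spheres and for parallel polytopes, in every odd dimension
$d\ge3$. Lemma~\ref{lem:faces} needs only the largest polytope to lie on a
hyperplane. It therefore also covers the non-parallel $d$-polytopes of
\cite{KST}, whether or not they are disjoint.

The consequence for Minkowski sums drawn in \cite{KT} follows as it does there.
The non-empty faces of the sum of two $d$-polytopes correspond to the faces of
the hull in setting (a) that meet both hyperplanes, and all the faces that we
constructed are of this kind. The worst-case complexity of the sum is thus
$\Theta(n_1n_2^k+n_2n_1^k)$.

The constants in our upper bound $O((n-n_1+1)n^k)$ and our lower bound
$\Omega(n_2n_1^k)$ depend only on $d$. The two bounds agree for fixed $m$, but
may differ when $m$ grows with $n$. It would be interesting to determine the
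worst case for all multiplicities in that range. Our argument also leaves
untouched the question, raised in \cite{KT}, of computing these convex hulls in
$O(\Phi+n\log n)$ time.

\end{document}
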